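\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prb{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\lc{\ell_{\mathrm{c}}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\title{Strict inequalities for Gaussian percolation\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2021 Duminil-Copin, Rivera, Rodriguez and Vanneuville showed that the critical
level for percolation of the Bargmann--Fock field is strictly higher in $\R^3$
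than in $\R^2$. Their argument relies on planarity and on the FKG inequality.
We prove that the critical level increases strictly with every added dimension,
for this field and for all smooth isotropic Gaussian fields whose moving average
kernel decays like an integrable power, with no positivity assumption. Unless the
field is band-limited, we also show that the critical level of a slab increases
strictly with its thickness, and we find the derivative at thickness zero exactly.
The proof carries the enhancement argument of lattice percolation over to fields
that cannot be modified locally.
\end{abstract}

\section{Introduction}

Let $W$ be white noise on $\R^d$, $d\ge3$. Throughout, $q:\R^d\to\R$ is a radial
$C^3$ function, not identically zero, such that for some $\beta>d$ we have
\begin{equation}\label{decay}
 |\partial^\alpha q(x)|\le C(1+\|x\|)^{-\beta}\qquad\hbox{whenever }|\alpha|\le3.
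\end{equation}
Then $f=q*W$ is a stationary isotropic Gaussian field of class $C^2$. We call $f$
\emph{band-limited} if the Fourier transform $\hat q$ has compact support.

The \emph{critical level} of a set $\Omega\subseteq\R^d$ is the supremum of those
$\ell$ for which $\{x\in\Omega:f(x)>\ell\}$ has an unbounded component with
positive probability. Regarding $\R^k$ as a coordinate subspace of $\R^d$, we write
$\lc(k)$ for the critical level of $\R^k$, and $\lc(k,t)$ for that of the
\emph{slab} $\R^k\times[0,t]$. Thus, for $2\le k<d$,
\begin{equation}\label{weak}
 \lc(k)=\lc(k,0)\le\lc(k,t)\le\lc(k+1).
\end{equation}
These numbers are finite. Indeed, by a result of Muirhead~\cite{Mui}, every
continuous stationary Gaussian field on $\R^m$, $m\ge2$, with polynomially
decaying covariance has a finite critical level.

The main example is the \emph{Bargmann--Fock field}, which has covariance
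$e^{-\|x-y\|^2/2}$ and kernel $q(x)=(2/\pi)^{d/4}e^{-\|x\|^2}$. It is not
band-limited, and its restriction to $\R^k$ is the Bargmann--Fock field on $\R^k$.
For this field Rivera and Vanneuville~\cite{RV} proved that $\lc(2)=0$; Muirhead,
Rivera and Vanneuville~\cite{MRV} extended this to a very wide class of fields.

Are the inequalities in \eqref{weak} strict? For independent percolation on $\Z^d$
the corresponding strict inequalities are classical, and are standard applications
of the enhancement method of Aizenman and Grimmett~\cite{AG}. For smooth fields
much less is known. Duminil-Copin, Rivera, Rodriguez and Vanneuville~\cite{DRRV}
showed that if $q\ge0$ is smooth enough and decays fast enough, then $\lc(2,t)>0$
for large $t$, so $\lc(2)<\lc(3)$. Their proof uses the FKG inequality and planar
box-crossing estimates. We are not aware of a proof that $\lc(k)<\lc(k+1)$ for any
given $k\ge3$, even for the Bargmann--Fock field. Our main aim is to settle this
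question.

\begin{theorem}\label{thdim}
For every field as above, $\lc(2)<\lc(3)<\cdots<\lc(d)$. In particular, the
critical level of the Bargmann--Fock field on $\R^d$ is a strictly increasing
function of $d\ge2$.
\end{theorem}

Theorem~\ref{thdim} is a consequence of two more precise results about slabs.

\begin{theorem}\label{thslab}
Let $2\le k<d$. If $f$ is not band-limited, then $\lc(k,t)$ is strictly increasing
in $t\in[0,\infty)$.
\end{theorem}

\begin{theorem}\label{ththin}
Let $2\le k<d$. Then $\lc(k,t)$ is locally Lipschitz in $t\in[0,\infty)$, and there
is a $c>0$ such that $\lc(k,t)\ge\lc(k)+ct$ for all small $t$. If $f$ is not
band-limited, then
\[
 \lc(k,t)=\lc(k)+\frac{\sigma t}{\sqrt{2\pi}}+o(t)\qquad\hbox{as }t\to0,
\]
where $\sigma^2$ is the variance of $\partial_1f(0)$.
\end{theorem}

For example, for the Bargmann--Fock field $\lc(2,t)$ is positive for every $t>0$,
and $\lc(2,t)\sim t/\sqrt{2\pi}$ as $t\to0$. By \eqref{weak}, Theorem~\ref{thslab}
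implies Theorem~\ref{thdim} when $f$ is not band-limited, and Theorem~\ref{ththin}
covers the remaining case.

Our starting point is the enhancement argument in the form given to it by
Balister, Bollob\'as and Riordan~\cite{BBR}, who found a gap in~\cite{AG} and
repaired it for several lattices. They reduce a strict inequality to a
deterministic statement: the two arms of a pivotal site, coloured red and green,
can be rerouted within a bounded region, without touching, so as to make a
prescribed local configuration pivotal. On a lattice such a modification changes
probabilities by a bounded factor, and a differential inequality follows.

Here there are two obstacles. First, the field may be analytic, so that any
modification is felt everywhere. We shall show that the arms have room to spare
often enough for an approximate modification to suffice. Second, the cost of a
modification depends on the size of the field, and it is conceivable that pivotal
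points lie mostly where the field is very large. Large fields also complicate the
sharpness proofs in~\cite{DGRS,Sev}, where one can afford a small change of level.
We cannot, and Lemma~\ref{tight} below, which rules out this possibility uniformly
in the volume, is the main new ingredient.

In Section~\ref{sec_diff} we state two lemmas and reduce Theorem~\ref{thslab} to a
differential inequality. This inequality is proved by rerouting in
Section~\ref{sec_move}, and the two lemmas are proved in Sections~\ref{sec_approx}
and~\ref{sec_tight}. Section~\ref{sec_thin} contains the proof of
Theorem~\ref{ththin}. We use standard facts about Gaussian measures freely;
see~\cite{Bog}.

\section{The differential inequality}\label{sec_diff}

Fix $2\le k<d$ and $t_0>0$, and let $\Omega=\R^k\times[-t_0,t_0]$. We write points
of $\R^{k+1}$ as $x=(\bar x,z)$, and use $|\cdot|$ for the $\ell_\infty$ norm on
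$\R^k$ and $\|\cdot\|$ for the Euclidean norm. If $j\in\Z^k$ and $\varphi$ is a
function on $\Omega$ or $\R^d$, then $\varphi_j$ is its translate by~$j$. Errors
will be measured against the weight
\[
 u(x)=u(\bar x)=\min\bigl\{1,(3/|\bar x|)^{k+1/2}\bigr\}.
\]
Note that $\sum_ju_j\le C$ and $\sum_iu(i-j)u_i\le Cu_j$. The positive constants
$c$ and $C$ may vary from line to line. They never depend on $j$, or on the
parameters $n$, $L$ and $h$ that we now introduce.

\subsection{Pivotal points}

Let $I\subseteq[-t_0,t_0]$ be a closed interval, let $n\ge3$ and $L\ge2n$ be
integers, and set $\Lambda=[-L,L]^k\times I$. The \emph{source} is
$[-n,n]\times\{0\}^{k-1}\times I_0$, where $I_0$ is either $I$ or its left endpoint.
The \emph{target} is $\{x\in\Lambda:|\bar x|=L\}$, and a \emph{crossing} is a path
in $\Lambda$ from the source to the target. As in~\cite{Riv,MRV}, we work with the
\emph{threshold}
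\[
 T(y)=\sup\bigl\{\min\nolimits_\gamma y:\gamma\hbox{ is a crossing}\bigr\},
 \qquad y\in C(\Lambda).
\]
Let $A=3+\max\{|\lc(2)|,|\lc(d)|\}$, let $h:\R\to[0,1]$ be smooth and non-decreasing
with $h'$ supported in $[-A,A]$, and set $\Psi=h\circ T$. Then $\Psi$ is a
non-decreasing Lipschitz function on $C(\Lambda)$.

The functions $q*\psi$, $\psi\in L^2(\R^d)$, are dense in $C(\Lambda)$. Indeed, the
Fourier transform of a measure on $\Lambda$ annihilating them is entire, and
vanishes on the open set $\{\hat q\ne0\}$. Choose a sequence of such functions with
dense span. By the theorems of Rademacher and Fubini, for any fixed
$b\in C(\Lambda)$ the directional derivative of $\Psi$ at $Y=f+b$ almost surely
exists and is linear on this span. As $\Psi$ is Lipschitz, it then exists and is
linear on all of $C(\Lambda)$, and the chain rule holds along differentiable curves.

Since $\Psi$ is monotone, this derivative is a positive measure $\pi=\pi_Y$ on
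$\Lambda$, of total mass $h'(T(Y))$. We write $\pi(e)$ for $\int e\,d\pi$, and think
of $\pi$ as marking the pivotal points. For fixed $e\in C(\Lambda)$, almost surely
\begin{equation}\label{ftc}
 \Psi(Y+e)-\Psi(Y)=\int_0^1\pi_{Y+re}(e)\,dr.
\end{equation}
Set
\[
 D=\E\,\pi(1)=\E\,h'(T(Y))\qquad\hbox{and}\qquad D_+=D+\|h'\|_\infty/n.
\]
Thus $D$ is the rate at which $\E\Psi(Y)$ grows when a constant is added to the field.

\subsection{Modifying the field}

As in~\cite{Sev2}, we use shifts as a substitute for local modifications. Adding
$\psi\in L^2$ to $W$ adds $q*\psi$ to $f$, and the Cameron--Martin formula gives
\begin{equation}\label{CM}
\begin{split}
 \E F(W+\psi)&=\E\bigl[F(W)\exp\bigl(W(\psi)-\|\psi\|_2^2/2\bigr)\bigr],\\
 \E F(W)&=\E\bigl[F(W+\psi)\exp\bigl(-W(\psi)-\|\psi\|_2^2/2\bigr)\bigr].
\end{split}
\end{equation}
Let $\cH$ be the space of functions $q*\psi$ with $\psi$ bounded and compactly
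supported, and let $\overline\cH$ be its closure in the norm $\sup_\Omega|\cdot|/u$.
Let $U\subseteq\R^k$ be the projection of $\{\hat q\ne0\}$. Since $q$ is radial and
$k<d$, the set $U$ is an open ball centred at the origin if $f$ is band-limited,
and is all of $\R^k$ otherwise.

\begin{lemma}\label{approx}
The space $\overline\cH$ contains every real Schwartz function of $\bar x$ whose
Fourier transform is compactly supported in $U$. If $f$ is not band-limited, then
it contains $C_c(\Omega)$.
\end{lemma}

In particular, taking the square of a suitable Schwartz function, we find a
$\varphi\in\overline\cH$ with $\varphi\ge0$ everywhere and $\varphi\ge1$ where
$|\bar x|\le1$. Then $\sum_iu(i)\varphi_i$ lies between two positive multiples of
$u$, and this remains true if $\varphi$ is replaced by a close enough element of
$\cH$. Hence there is a bounded, compactly supported $\psi^*$ such that
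\begin{equation}\label{vdef}
 \Phi=\sum_iu(i)\psi^*_i\quad\hbox{and}\quad v=q*\Phi\qquad\hbox{satisfy}\qquad
 u\le v\le Cu\ \hbox{ on }\Omega.
\end{equation}
If $f$ is not band-limited, then for all $\varphi\in C_c(\Omega)$ and $\eta>0$ there
is an $e\in\cH+\R v$ with
\begin{equation}\label{below}
 \varphi-3\eta v\le e\le\varphi-\eta u.
\end{equation}
To see this, approximate $\varphi$ to within $\eta u$ and subtract $2\eta v$.

Next we measure the local size of the noise. Let $1_j$ be the indicator function of
the \emph{column} $(j+[0,1)^k)\times\R^{d-k}$, and let $f^j=q*(1_jW)$. Given a finite
set $\cK\ni\psi^*$ of bounded, compactly supported functions, put
\[
 m_j=1+\max_{|\alpha|\le2}\sup_\Omega\frac{|\partial^\alpha f^j|}{u_j}
 +\sum_{\psi\in\cK}\sum_{i\in\Z^k}|W(1_j\psi_i)|,
 \qquad M_j=\sum_iu(i-j)m_i.
\]
The $m_j$ are independent and identically distributed, and $M_j\ge m_j\ge1$.

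By \eqref{decay}, for $x\in\Omega$ and $|\alpha|\le3$ the $L^2$ norm of
$1_j\partial^\alpha q(x-\cdot)$ is at most $C(1+|\bar x-j|)^{-\beta'}$, where
$\beta'=\beta-(d-k)/2>k+1/2$. Applying the Dudley and Borell--TIS bounds over each
unit cube, and then the Borel--Cantelli lemma, we see that $m_j$ is almost surely
finite. Fernique's theorem now gives $\E\exp(cm_j^2)<\infty$. Also,
\begin{equation}\label{size}
 |\partial^\alpha f|\le N:=\sum_im_iu_i\quad\hbox{on $\Omega$, for }|\alpha|\le2,
\end{equation}
and $N\le CM_j$ within any bounded distance of $j$. Finally, if $\psi$ is a fixed
linear combination of $\Phi$ and the elements of $\cK$, then
\begin{equation}\label{shift}
 |q*\psi|\le Cu,\qquad|W(\psi_j)|\le CM_j,\qquad
 \|m(W+r\psi_j)-m(W)\|_{\ell_2}\le C
\end{equation}
for $|r|\le1$. The last bound holds because, by the Cauchy--Schwarz inequality, the
shift changes $m_i$ by at most $C\|1_i\psi_j\|_2$.

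The next lemma says that the noise is seldom large near a pivotal point.

\begin{lemma}\label{tight}
For every $\cK$ and every $\lambda>0$ there is a constant $C$ such that
\[
 \sum_{j\in\Z^k}\E\bigl[\pi(u_j)\exp(\lambda M_j)\bigr]\le CD_+
\]
for all $I$, $I_0$, $n$, $L$ and $h$, and all $b\in C(\Lambda)$ with $|b|\le1$.
\end{lemma}

\subsection{Comparing critical levels}

\begin{lemma}\label{transfer}
Let $T$ and $T'$ be the thresholds for intervals of lengths $t$ and $t'$, and let
$|a|\le1$. Suppose that
\[
 \E h(T'(f)+a)\le\E h(T(f))+C\|h'\|_\infty/n
\]
for all $n$ and $L$, and all $h$ with $h'$ supported in $[-A+1,A-1]$. Then
$\lc(k,t)\ge\lc(k,t')+a$.
\end{lemma}

\begin{proof}
Let $\lc(k,t')-1<\ell<\ell'<\lc(k,t')$. In the slab of thickness $t'$, some fixed
point lies in an unbounded component of $\{f>\ell'\}$ with positive probability.
Adding a large multiple of $v$ and using \eqref{CM}, we see that every point does.
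So $\Prb(T'(f)\ge\ell')\ge\theta$ for some $\theta>0$ independent of $n$ and $L$.

Take $h$ equal to $0$ below $\ell+a$ and to $1$ above $\ell'+a$. For a large fixed
$n$ we obtain $\Prb(T(f)>\ell+a)\ge\theta/2$ for every $L$. These events decrease
in $L$, so with positive probability they all hold. In that case the starting
points of the corresponding crossings accumulate at a point of the source. For
every $\eps>0$, this point is in an unbounded component of $\{f>\ell+a-\eps\}$ in
the slab of thickness $t$. Thus $\lc(k,t)\ge\ell+a$.
\end{proof}

From here until the end of Section~\ref{sec_move}, we assume that $f$ is not
band-limited, and we fix $0\le t'<t=t_0$, $I=[0,t]$ and $I_0=\{0\}$. Both the source
and the target then lie in the boundary $\partial\Lambda$ of $\Lambda$ in $\R^{k+1}$.

We place small obstacles in the part of the slab above height $t'$. Let
$r_0=\min\{1,t-t'\}/8$. Let $p:\R^{k+1}\to[0,1]$ be a Lipschitz function that equals
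$1$ within distance $r_0$ of the set $\{\pm\frac12\}^k\times\{(t+t')/2\}$, and
vanishes at distance $2r_0$ or more from it. Then $P=2^{-k}\sum_jp_j$ takes values
in $[0,1]$ and vanishes on $\R^k\times[0,t']$. We claim that the obstacles carry a
positive proportion of the pivotal points.

\begin{claim}\label{clAG}
There is a $c\in(0,1)$ such that, for $Y=f-sP$ and all $s\in[0,1]$,
\[
 \E\,\pi(P)\ge cD-\|h'\|_\infty/n.
\]
\end{claim}

\begin{proof}[Deduction of Theorem~\ref{thslab} from Claim~\ref{clAG}]
Let $h'$ be supported in $[-A+1,A-1]$. By the claim, applied to $h(\cdot+cs)$, the
derivative of $\E h(T(f-sP)+cs)$ with respect to $s$ is at most $\|h'\|_\infty/n$.
If $T'$ is the threshold for $[0,t']$, then $T'(f)\le T(f-P)$. Hence
\[
 \E h(T'(f)+c)\le\E h(T(f))+\|h'\|_\infty/n,
\]
and Lemma~\ref{transfer} gives $\lc(k,t)\ge\lc(k,t')+c$.
\end{proof}

\section{Moving a pivotal point}\label{sec_move}

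For $j\in\Z^k$ with $|j|\le L$, let $B_j=\{x\in\Lambda:|\bar x-j|\le1\}$. The
following deterministic lemma plays the part of the rerouting statements
in~\cite{BBR}. It says that if $B_j$ is pivotal with a margin $\kappa u_j$, then one
of boundedly many modifications makes an obstacle pivotal with half that margin.

\begin{lemma}\label{reroute}
Given $K\ge1$ and $0<\kappa\le1$, let $H=K+A+1$. There is a finite set
$\cF\subset C_c(\Omega)$, independent of $n$, $L$, $h$ and $j$, with the following
property. Let $y,y'\in C(\Lambda)$, and suppose that

(i) $y$ is $K$-Lipschitz and $|y|\le K$ on $\{x\in\Lambda:|\bar x-j|\le3\}$,

(ii) $y'\le y-\kappa u_j$ outside $B_j$, and

(iii) $\Psi(y')>\Psi(y+\kappa u_j)$.

\noindent
Then there is a $\varphi\in\cF$ such that
\[
 \Psi(y+\varphi_j-\kappa u_j/2)\ge\Psi(y')\quad\hbox{and}\quad
 \Psi(y+\varphi_j-2Hp_j+\kappa u_j/2)\le\Psi(y+\kappa u_j).
\]
\end{lemma}

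We first use the lemma, and then prove it.

\begin{proof}[Proof of Claim~\ref{clAG}]
We may assume that $D\ge\|h'\|_\infty/n$, so $D_+\le2D$.

The first step is to find a margin. Let $\tau(x)=\prod_{i=1}^k(1-|x_i|)_+$, so that
$\sum_j\tau_j=1$ on $\Lambda$; in this proof all sums are over $|j|\le L$. Fix
$\eta\in(0,1)$ with $4\eta\sum_jv_j\le1/2$ for every $L$. Let $w=q*\psi$ be the
function given by \eqref{below} for $\tau$ and $\eta$, and choose $\cK$ so that
\eqref{shift} applies to $\psi$. For $0<\theta<1$ set
\[
 \Delta_j=\Psi(Y+\theta w_j)-\Psi(Y+\theta\eta v_j).
\]
By \eqref{ftc} and \eqref{CM},
\[
 \E\Psi(Y+\theta w_j)-\E\Psi(Y)
 =\int_0^\theta\E\bigl[\pi(w_j)\exp\bigl(rW(\psi_j)-r^2\|\psi\|_2^2/2\bigr)\bigr]\,dr.
\]
By \eqref{shift}, the exponential differs from $1$ by at most $Cr\exp(CM_j)$. The same
applies with $\eta v$ in place of $w$. Since $\sum_j(w_j-\eta v_j)\ge1/2$ on
$\Lambda$, Lemma~\ref{tight} gives
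\[
 \sum_j\E\Delta_j\ge\theta D/2-C\theta^2D\ge\theta D/3,
\]
provided $\theta$ is a small enough constant, which we now fix.

The same change of measure, together with the last bound in \eqref{shift}, shows that
$\E[|\Delta_j|M_j]\le C\E[\pi(u_j)\exp(CM_j)]$. Hence
$\sum_j\E[|\Delta_j|M_j]\le CD$, and for a large enough constant $K_0$ we have
\begin{equation}\label{margin}
 \sum_j\E\bigl[(\Delta_j)_+;M_j\le K_0\bigr]\ge\theta D/4.
\end{equation}

The second step is to reroute. Suppose that $\Delta_j>0$ and $M_j\le K_0$. By
\eqref{size}, \eqref{below} and \eqref{vdef}, the hypotheses of Lemma~\ref{reroute}
hold for $y=Y$ and $y'=Y+\theta w_j$, with $\kappa=\theta\eta$ and a constant $K$.
By Lemma~\ref{approx} and \eqref{below}, we may choose $e^\varphi\in\cH$ for each
$\varphi\in\cF$, and $e\in\cH+\R v$, so that
\[
 |e^\varphi-(\varphi-2Hp)|\le\kappa u/4\qquad\hbox{and}\qquad
 2Hp-\kappa u/4\le e\le2Hp.
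\]
By Lemma~\ref{reroute}, for some $\varphi\in\cF$ we then have
\[
 \Delta_j\le\Psi(Y+e^\varphi_j+e_j)-\Psi(Y+e^\varphi_j)
 \le2H\int_0^1\pi_{Y+e^\varphi_j+re_j}(p_j)\,dr.
\]
Sum the right-hand side over $\varphi\in\cF$ and take expectations. Enlarge $\cK$ so
that \eqref{shift} applies to these finitely many new shifts, and write
$\widetilde M_j$ for the resulting sizes. By \eqref{margin}, \eqref{CM} and the
Cauchy--Schwarz inequality, and since $p\le u$,
\begin{align*}
 \theta D/4&\le C\sum_j\E\bigl[\pi(p_j)\exp(C\widetilde M_j)\bigr]\\
 &\le C\Bigl(\sum_j\E\,\pi(p_j)\Bigr)^{1/2}
 \Bigl(\sum_j\E\bigl[\pi(u_j)\exp(2C\widetilde M_j)\bigr]\Bigr)^{1/2}.
\end{align*}
By Lemma~\ref{tight} this is at most $C(D\,\E\pi(P))^{1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reroute}]
Write $B=B_j$, and note that $u_j=1$ on the region in (i). Boundaries and
complements are taken in $\R^{k+1}$. Let $T(y+\kappa u_j)<\ell<T(y')$, and take a
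crossing $\gamma$ on which $y'>\ell$. By (ii), $\gamma$ meets $B$. Let $a$ and $b$ be
its first and last points in $B$. Both lie in $\partial B$, as the ends of $\gamma$
lie in $\partial\Lambda$.

Colour the part of $\gamma$ strictly before $a$ red, and the part strictly after $b$
green. On both parts $y-\kappa u_j>\ell$. Since $B$ cannot meet both the source and
the target, at least one part is non-empty, so $y\ge\ell+\kappa$ at $a$ or at $b$.
If $\|a-b\|\le\kappa/K$, then $y\ge\ell$ on the segment $[a,b]$, which gives
$T(y+\kappa u_j)\ge\ell$. This is false, so $\|a-b\|>\kappa/K$.

The box $B-j$ is one of finitely many. For each, we fix the centre $o$ of a ball
$O\subset B$ of radius $r_0$ on which $p_j=1$, and a finite $\delta$-net of
$\partial B$. Here $\delta>0$ is a small constant, depending on $K$ and $\kappa$.
Let $a'$ and $b'$ be points of the net within $\delta$ of $a$ and $b$, and let
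$\Gamma=[a',o]\cup[o,b']$. Define
\[
 \chi(x)=\min\bigl\{1,(2-\dist(x,\Gamma)/\delta)_+\bigr\},\qquad
 \omega(x)=\min\bigl\{1,\dist(x,B^{\mathrm c})/\delta\bigr\},
\]
and $\varphi_j=H\chi-H(1-\chi)\omega$. This raises a thin tube around $\Gamma$ and
lowers the rest of $B$. The functions $\varphi$ arising in this way form a finite
set $\cF$.

We have $\varphi_j\ge0$ outside $B$, and $\varphi_j=H$ on
$[a,a']\cup\Gamma\cup[b',b]$. Joining the red and green paths along this route
shows that
\begin{equation}\label{open}
 T(y+\varphi_j-\kappa u_j/2)\ge\min\{\ell,A\}.
\end{equation}

It remains to check that, once $O$ is blocked, the tube makes no new connection.
Let $\gamma'$ be a crossing on which $y+\varphi_j-2Hp_j+\kappa u_j/2>\ell'$, where
$\ell'\ge-A$. By the choice of $H$, it avoids $O$, and it avoids all points with
$\chi=0$ and $\omega=1$. Let $N_a$ be the closed set of points within $2\delta$ of
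$[a',o]$ and at distance at least $r_0$ from $o$, and define $N_b$ similarly. At any
point $x$ of $\gamma'$ outside $N_a\cup N_b$ we have $\chi=0$, and therefore
\begin{equation}\label{offtube}
 y(x)+\kappa u_j(x)/2\ge\ell'\qquad\hbox{and}\qquad\dist(x,B^{\mathrm c})\le\delta.
\end{equation}

We need two geometric facts. First, as $B$ is convex and contains $O$, the point
$a'+\lambda(o-a')$, $0\le\lambda\le1$, has distance at least $\lambda r_0$ from
$B^{\mathrm c}$. So a point of $N_a$ within $\delta$ of $B^{\mathrm c}$ is within
$C\delta$ of $a'$, where $C$ does not depend on $\delta$; similarly for $N_b$.
Second, segments from $o$ to distinct points of $\partial B$ meet only at $o$, and
$\|a'-b'\|\ge\kappa/(2K)$ when $\delta$ is small. By compactness, $\dist(N_a,N_b)$ is
then bounded below by a positive constant independent of $\delta$.

Suppose that $\gamma'$ meets $N_a$, and let $x$ and $x'$ be its first and last points
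there. Each is either an end of $\gamma'$, and so in $\partial\Lambda$, or a limit of
points satisfying \eqref{offtube}. In either case it is within $C\delta$ of $a'$. In
particular $x$ and $x'$ are not both ends, so $y\ge\ell'-\kappa/2$ at one of them.
If $\delta$ is small enough, then $y+\kappa u_j\ge\ell'$ on $[x,x']$, and this segment
misses $N_b$. Replace the part of $\gamma'$ from $x$ to $x'$ by the segment, and then
treat $N_b$ in the same way. We obtain a crossing on which
$y+\kappa u_j\ge\ell'$. Hence
\begin{equation}\label{closed}
 T(y+\varphi_j-2Hp_j+\kappa u_j/2)\le\max\{T(y+\kappa u_j),-A\}.
\end{equation}

As $\cF$ is finite, a single $\varphi$ serves for a sequence of levels $\ell$ tending
to $T(y')$. Since $h'$ vanishes outside $[-A,A]$, the result follows from
\eqref{open} and \eqref{closed}.
\end{proof}

\section{The proof of Lemma~\ref{approx}}\label{sec_approx}

The first step is the usual proof of Wiener's lemma, with an eye on the rate of decay.

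\begin{proof}[Proof of Lemma~\ref{approx}]
We may allow complex functions and take real parts at the end. We first show that
$\overline\cH$ contains every Schwartz function $F$ on $\R^d$ with $\hat F$ compactly
supported in $\{\hat q\ne0\}$.

Suppose that $a=\hat q(\xi)\ne0$. Let $G$ be a Schwartz function with $\hat G=1$ near
$0$, let $G_\eps(x)=\exp(i\xi\cdot x)\eps^dG(\eps x)$, and put
$\rho=q*G_\eps-aG_\eps$. Then $\hat q=a+\hat\rho$ near $\xi$. If $\eps$ is small, then
\[
 \|\rho\|_1\le\int|q(y)|\,\|G(\cdot-\eps y)-G\|_1\,dy\le|a|/2.
\]
Also $|\rho(x)|\le C(1+\|x\|)^{-\beta}$. By a partition of unity, we may assume that
$\hat q=a+\hat\rho$ on the support of $\hat F$. Then $F=q*\psi$, where
\[
 \psi=\sum_{m\ge0}(-1)^ma^{-m-1}F*\rho^{*m}.
\]
If $m+1$ vectors sum to $x$, then one has length at least $\|x\|/(m+1)$. So the $m$th
term is at most $C(m+1)^{\beta+1}2^{-m}(1+\|x\|)^{-\beta}$ in modulus, and
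$|\psi(x)|\le C(1+\|x\|)^{-\beta}$. Truncating $\psi$ to the ball of radius $R$
therefore changes $q*\psi$ by at most $CR^{k+1/2-\beta}u$. Hence $F\in\overline\cH$.

Now let $F_1$ be a Schwartz function on $\R^k$ with $\hat F_1$ compactly supported in
$U$. We claim that $F_1(\bar x)F_2(z)\in\overline\cH$ for every
$F_2\in C[-t_0,t_0]$. By another partition of unity, we may assume that
$\hat q\ne0$ on $\operatorname{supp}\hat F_1\times V$, for some non-empty open set
$V\subset\R^{d-k}$. By the above, the claim holds when $F_2$ is the restriction of a
function on $\R^{d-k}$ with Fourier transform in $C_c^\infty(V)$. Such restrictions
are dense in $C[-t_0,t_0]$, since a measure annihilating them has an entire Fourier
transform vanishing on an open set. This proves the claim.

Taking $F_2=1$ gives the first assertion. If $U=\R^k$, then by density the claim
extends to all Schwartz functions $F_1$. Every element of $C_c(\Omega)$ is a uniform
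limit of sums of products $F_1F_2$ supported in a fixed compact set, so the second
assertion follows.
\end{proof}

\section{Large fields are rarely pivotal}\label{sec_tight}

In this section we prove Lemma~\ref{tight}. Consider the largest box around $j$ in
which the noise is abnormally large, say of radius $R$. This event has probability
at most $\exp(-R^k)$. We resample the noise in the box, and hide the change behind a
shell on which we raise or lower the field. The shell costs only $\exp(o(R^k))$. The
use of a largest bad box, and the contest between volume and surface, are in the
spirit of Ruelle's superstability estimates~\cite{Rue}.

We begin with the geometry. Call a pair $(j,R)$ \emph{exceptional} if $R\ge n/10$ and
$|j|\le20R$.

\begin{claim}\label{screen}
Suppose that $(j,R)$ is not exceptional and $2R\le r\le3R$. Let
$y^-,y,y^+\in C(\Lambda)$ satisfy $y^-\le y\le y^+$ where $|\bar x-j|\ge r$, and
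$y^-\le-A$, $y^+\ge A$ on the shell $Z=\{x\in\Lambda:|\bar x-j|=r\}$. Then
$\Psi(y^-)\le\Psi(y)\le\Psi(y^+)$.
\end{claim}

\begin{proof}
Let $Q=\{x\in\Lambda:|\bar x-j|\le r\}$; we may assume that $Q\ne\emptyset$. Either
$2r<n$, or $Q$ misses the source. So $Q$ does not contain the source, and does not
meet both the source and the target. Being convex, it does not contain the target
either. The source and the target are connected, so if one of them meets $Q$, then
it meets $Z$.

A crossing on which $y^->-A$ avoids $Z$. It cannot lie within $Q$, so it avoids $Q$.
Thus $T(y^-)\le\max\{T(y),-A\}$.

Next, $Z$ is connected. Indeed, its projection to $\R^k$ is a union of facets of the
box $[-L,L]^k\cap(j+[-r,r]^k)$, so it can be disconnected only if it consists of
exactly two opposite facets. That would force $r\le L$ in one coordinate and $r>L$
in another. Hence, given a crossing that meets $Q$, we may replace the part between
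its first and last visits to $Q$ by a path in $Z$, moving an end within the source
or the target if necessary. Thus $T(y^+)\ge\min\{T(y),A\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tight}]
Constants in this proof do not depend on $R$, $I$ or $b$. Fix $j$, and let
\[
 S(r)=\Bigl(\sum_{|i-j|\le r}m_i^2\Bigr)^{1/2}.
\]
Since the $m_i$ are independent and $\E\exp(cm_i^2)<\infty$, there is a constant $K_1$
such that, for every $R\ge1$, the event $\cB=\{S(R)>K_1R^{k/2}\}$ has probability at
most $\exp(-R^k)$. Let $C_0$ be the last constant in \eqref{shift} for $\psi=\Phi$,
and put $K_2=K_1+C_0$ and $K_3=2^{k/2}K_2+C_0$.

Let $\rho_j$ be the least $R\in\{1,2,4,\dots\}$ such that $S(R')\le K_2(R')^{k/2}$ for
all powers of two $R'>R$. It is almost surely finite. Given $R$, let $\cG(K)$ be the
event that $S(r)\le Kr^{k/2}$ for all real $r\ge R$. If $\rho_j=R$, then
$\cG(2^{k/2}K_2)$ holds; if also $R\ge2$, then $S(R)>K_2R^{k/2}$.

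On $\cG(2K_3)$ we have, for all $r\ge R$,
\begin{equation}\label{regular}
 \sum_{|i-j|\le r}M_i^2\le Cr^k\qquad\hbox{and}\qquad
 \sum_{|i-j|\ge r}u(i-j)M_i\le Cr^{-1/2}.
\end{equation}
Indeed, the first bound implies the second, by the Cauchy--Schwarz inequality on
dyadic annuli. For the same reason, both bounds hold with $m$ in place of $M$. For
the first bound, the columns within $2r$ of $j$ are handled by Young's inequality,
and the others contribute at most $C$ to each $M_i$. In particular,
$M_j\le CR^{k/2}$ on $\cG(2K_3)$, and hence on $\{\rho_j=R\}$.

We shall show that if $R\ge2$ and $(j,R)$ is not exceptional, then
\begin{equation}\label{scale}
 \E[\pi(u_j);\rho_j=R]\le\exp\bigl(-R^k+CR^{k-1/2}\bigr)\E\,\pi(u_j).
\end{equation}
This implies the lemma. Indeed, multiplying by $\exp(C\lambda R^{k/2})$ and summing,
these pairs and those with $R=1$ contribute at most $C\sum_j\E\pi(u_j)\le CD$. Since
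$\pi(u_j)\le\|h'\|_\infty$, the remaining pairs contribute at most
\[
 \|h'\|_\infty\sum_{R\ge n/10}CR^k\exp\bigl(C\lambda R^{k/2}-R^k\bigr)
 \le C\|h'\|_\infty/n.
\]

To prove \eqref{scale}, we first replace the derivative by a difference. Write
$\cG=\cG(K_3)$, and let $0\le s\le1$. If $\rho_j=R$ for the noise $W+s\Phi_j$, then
$W\in\cB\cap\cG$ by \eqref{shift}, and so $|W(\Phi_j)|\le CR^{k/2}$. Since $u\le v$,
the second formula in \eqref{CM} gives
\[
 \E[\pi(u_j);\rho_j=R]\le\exp(CR^{k/2})\,\E\bigl[\pi_{Y+sv_j}(v_j);\cB\cap\cG\bigr].
\]
Integrating over $s$ and using \eqref{ftc},
\begin{equation}\label{diff}
 \E[\pi(u_j);\rho_j=R]\le\exp(CR^{k/2})\,\E\bigl[\Psi(Y+v_j)-\Psi(Y);\cB\cap\cG\bigr].
\end{equation}

Now obtain $W'$ from $W$ by resampling the noise in the columns $i$ with
$|i-j|\le R$, and use primes for quantities computed from $W'$. Note that $W'$ has the
law of $W$ and is independent of $\cB$. Let $\cG'$ be the event $\cG(2K_3)$ for $W'$.
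Given any $W\in\cG$, it has conditional probability at least $1-\exp(-R^k)\ge1/2$.

Suppose that $\cG$ and $\cG'$ both hold. Where $|\bar x-j|\ge2R$ we have
\begin{equation}\label{tail}
 |Y-Y'|+v_j\le\sum_{|i-j|\le R}(m_i+m_i')u_i+v_j\le CR^ku_j.
\end{equation}
By \eqref{regular}, there is an integer $r\in[2R,3R]$ with
$\sum_{|i-j|=r}(M_i')^2\le CR^{k-1}$. For a large constant $C_1$, let
$n_i=\lceil C_1M_i'\rceil$ if $|i-j|=r$, and $n_i=0$ otherwise. Set
\[
 a_i=n_i+C_1R^ku(i-j)1_{\{|i-j|\ge2R\}}\qquad\hbox{and}\qquad V=\sum_ia_iv_i.
\]
Recall that $v_i\ge1$ where $|\bar x-i|\le1$. By \eqref{tail}, $V\ge|Y-Y'|+v_j$ where
$|\bar x-j|\ge r$, and by \eqref{size}, $V\ge|Y'|+A$ where $|\bar x-j|=r$. Applying
Claim~\ref{screen} to $y=Y$ and to $y=Y+v_j$, we find that
\begin{equation}\label{sandwich}
 \Psi(Y+v_j)-\Psi(Y)\le\Psi(Y'+V)-\Psi(Y'-V).
\end{equation}

The function $V$ is determined by $r$ and by at most $CR^{k-1}$ non-negative integers
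$n_i$, which satisfy $\sum n_i\le\sum n_i^2\le CR^{k-1}$. So it belongs to a
deterministic list of at most $\exp(CR^{k-1})$ functions. Fix any $V$ on this list,
and let $\psi=\sum_ia_i\Phi_i$, so that $V=q*\psi$. Then $0\le V\le R^Cu_j$. By
\eqref{vdef} and Young's inequality,
\[
 \|\psi\|_2^2\le C\sum_ia_i^2\le CR^{k-1}+CR^{2k}\sum_{|i|\ge2R}u(i)^2\le CR^{k-1}.
\]
Moreover, on $\cG'$, it follows from \eqref{shift}, \eqref{regular} and the
Cauchy--Schwarz inequality that
\[
 |W'(\psi)|\le C\sum_ia_iM_i'\le CR^{(k-1)/2}R^{k/2}+CR^kR^{-1/2}\le CR^{k-1/2}.
\]
Hence \eqref{ftc} and the second formula in \eqref{CM} give
\begin{align*}
 \E\bigl[\Psi(Y'+V)-\Psi(Y'-V);\cG'\bigr]
 &=\int_{-1}^1\E\bigl[\pi_{Y'+sV}(V);\cG'\bigr]\,ds\\
 &\le\exp(CR^{k-1/2})\,\E\,\pi(u_j).
\end{align*}
Finally, by \eqref{sandwich} and the independence of $\cB$ and $W'$, the expectation
on the right of \eqref{diff} is at most
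\[
 2\Prb(\cB)\sum_V\E\bigl[\Psi(Y'+V)-\Psi(Y'-V);\cG'\bigr],
\]
where the sum is over our list. Since $\Prb(\cB)\le\exp(-R^k)$, this proves
\eqref{scale}.
\end{proof}

\section{Thin slabs}\label{sec_thin}

We now prove Theorem~\ref{ththin}. Take $Y=f$ and $I=I_0=[-\delta,\delta]$, where
$0<\delta\le t_0$, and write $T_\delta$ for the threshold. Constants do not depend on
$\delta$. By $o(D_+)$ we mean a quantity whose ratio to $D_+$ tends to $0$ as
$\delta\to0$, uniformly in $n$, $L$ and $h$. By Lemma~\ref{tight}, the function $N$ in
\eqref{size} satisfies
\begin{equation}\label{piN}
 \E\,\pi(N)\le CD_+.
\end{equation}

Let $g(\bar x)=\partial_zf(\bar x,0)$. A path in a thin slab gains about $\delta|g|$
by moving to the better face. The next lemma shows that, in such a slab, the pivotal
points are almost independent of $g$.

\begin{lemma}\label{indep}
Let $w\in\overline\cH$ depend only on $\bar x$. Let $X$ be a function of the
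restriction of $g$ to a fixed cube, Lipschitz with respect to the uniform norm, and
let $X_j$ be the same function of $g(\cdot+j)$. Then
\[
 \sum_{j\in\Z^k}\E\bigl[\pi(w_j)(X_j-\E X)\bigr]=o(D_+).
\]
\end{lemma}

\begin{proof}
Let $\eps>0$. By interpolating $g$ from a fine grid and then smoothing, we can
approximate $X$ to within $\eps M_0$ by $F(g(y_1),\dots,g(y_m))$, where $F$ is smooth
with bounded gradient. We can also approximate $w$ to within $\eps u$ by some
$q*\psi\in\cH$. As $q$ and $w$ are even in $z$, we may average $\psi$ with its
reflection, and so take it to be even in $z$. By Lemma~\ref{tight}, these replacements
change the sum by at most $C\eps D_+$, with $C$ independent of $\eps$. So we may assume
that $X$ and $w$ have these special forms, and that $\psi\in\cK$.

Fix $j$, and write $g(j+y_i)=W(\chi^i)$. Each $\chi^i$ is odd in $z$, and hence
orthogonal to $\psi_j$. Thus $X_j$ is unchanged by shifts in the direction $\psi_j$,
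and Gaussian integration by parts gives
\[
 \E\bigl[\pi(w_j)(X_j-\E X)\bigr]=\E\bigl[\Theta(X_j-\E X)\bigr],
 \qquad\hbox{where }\Theta=\Psi(f)W(\psi_j).
\]
Let $\Xi=(W(\chi^i))_{i\le m}$, and let $\Xi'$ be a copy of $\Xi$ independent of $W$.
The Gaussian covariance formula (see~\cite[Section~2.9]{NP}) states that the
right-hand side equals
\[
 \sum_{i=1}^m\int_0^1
 \E\Bigl[\partial_{\chi^i}\Theta\cdot\partial_iF\bigl(r\Xi+\sqrt{1-r^2}\,\Xi'\bigr)\Bigr]\,dr,
\]
where $\partial_\chi$ is the derivative under shifts of $W$ in the direction $\chi$.
Using orthogonality again, $\partial_{\chi^i}\Theta=W(\psi_j)\pi(q*\chi^i)$. The
function $q*\chi^i$ is odd in $z$, and by \eqref{decay} its $z$-derivative is at most
$Cu_j$ in modulus. So $|q*\chi^i|\le C\delta u_j$ on $\Lambda$. The $j$th term of our
sum therefore has modulus at most $C\delta\,\E[\pi(u_j)M_j]$, and Lemma~\ref{tight}
completes the proof.
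\end{proof}

\begin{proof}[Proof of Theorem~\ref{ththin}]
Let $G(\delta)=\E h(T_\delta(f))$. Note that $T_{\delta'}(f)$ is the value of
$T_\delta$ at the function $f(\bar x,z\delta'/\delta)$. Hence $G$ is Lipschitz on
$[0,t_0]$, and for $0<\delta<t_0$,
\[
 G'(\delta)=\delta^{-1}\E\,\pi(z\partial_zf).
\]

Suppose that $G'\le aD+C\|h'\|_\infty/n$ on an interval $(\delta_1,\delta_2)$ for all
$n$, $L$ and $h$, where $0\le a(\delta_2-\delta_1)\le1$. Differentiating
$\E h(T_\delta(f)-a(\delta-\delta_1))$ and applying Lemma~\ref{transfer}, we obtain
\[
 \lc(k,2\delta_2)-\lc(k,2\delta_1)\le a(\delta_2-\delta_1).
\]
Similarly, the bound $G'\ge aD-C\|h'\|_\infty/n$ gives the reverse inequality, on
differentiating $\E h(T_\delta(f)+a(\delta_2-\delta))$. So it suffices to estimate
$G'$. By \eqref{piN} we have $|G'|\le CD_+$, which proves the Lipschitz property.

Next we claim that
\begin{equation}\label{slope}
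 |G'(\delta)-\E\,\pi(|g|)|\le C\delta D_+.
\end{equation}
On $\Lambda$ we have $|\partial_zf-g|\le\delta N$, so
$z\partial_zf\le\delta|g|+\delta^2N$. For the other direction, let
$\chi:\R^k\to[-1,1]$ be continuous. For $0\le s\le1$, the map
\[
 (\bar x,z)\mapsto\bigl(\bar x,(1-s)z+s\delta\chi(\bar x)\bigr)
\]
takes crossings to crossings, so composing $f$ with it cannot increase $T_\delta$.
Differentiating at $s=0$ gives $\pi((\delta\chi-z)\partial_zf)\le0$, almost surely for
all $\chi$ at once. Thus $\pi(z\partial_zf)\ge\delta\pi(\chi g)-\delta^2\pi(N)$.
Letting $\chi$ approximate the sign of $g$, and using \eqref{piN}, we obtain
\eqref{slope}.

Suppose that $f$ is not band-limited. Let $1/\eps$ be a large integer, and let
$\tau(x)=\prod_{i=1}^k(1-|x_i|/\eps)_+$. The translates of $\tau$ by $\eps\Z^k$ lie in
$\overline\cH$ and sum to $1$, and
\[
 \Bigl|\,|g|-\sum_{y\in\eps\Z^k}|g(y)|\,\tau(\cdot-y)\Bigr|\le C\eps N.
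\]
Apply Lemma~\ref{indep} to each of the finitely many classes of $y$ modulo $\Z^k$.
Since $\eps$ is arbitrary, \eqref{piN} and \eqref{slope} give
\[
 G'(\delta)=D\,\E|g(0)|+o(D_+)=\sigma\sqrt{2/\pi}\,D+o(D_+).
\]
As the slab has thickness $t=2\delta$, this proves the asymptotic formula.

For the lower bound in general, we use a minorant of the kind introduced by Beurling
and Selberg (see~\cite{Vaa}). Let $F\ne0$ be a real Schwartz function on $\R^k$ with
$\hat F$ supported very close to $0$. Let
$w(\bar x)=(r^2-\|\bar x\|^2)F(\bar x)^2$, with $r$ so large that $\int w>0$. Then
$w\in\overline\cH$ by Lemma~\ref{approx}, and $\sum_jw_j=\int w$ by Poisson summation.

Let $X=\min_{\|\bar x\|\le r}|g(\bar x)|$. Since $w\le0$ outside the ball of radius $r$,
we have $\sum_jX_jw_j\le C|g|$. Moreover $\E X>0$. Indeed, the spectral density of $g$
is positive on $U$, so $\int g\,d\nu$ has positive variance for every non-zero signed
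measure $\nu$ on this ball. The law of $g$ therefore has full support among the
continuous functions on the ball. Lemma~\ref{indep} and \eqref{slope} now give
$G'(\delta)\ge cD-o(D_+)$, and so $\lc(k,t)\ge\lc(k)+ct$ for small $t$.
\end{proof}

\medskip
Two cases are left untouched. For band-limited fields we do not know whether
$\lc(k,t)$ is strictly increasing for all $t>0$, since the thin tubes of
Lemma~\ref{reroute} cannot then be approximated by shifts in the norm we need. Also,
our proof of Lemma~\ref{tight} requires a summable weight $u$, so it does not apply
to strongly correlated fields.

\end{document}
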